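# Sharp Bounds for the Secretary Problem with Overbooking

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker sees numbers in random order, may accept $k$ of them, and is paid the sum of the $\ell$ largest accepted numbers. We determine to first order, uniformly in $\ell$, how many choices are needed for a relative loss of at most $e^{-L}$. Whenever $L/\ln(2\ell)\to\infty$, the answer is
$$k=\ell+(1+o(1))\left(z_0\sqrt{2\ell L}+K_\ell L\right).$$
Here $z_0=2.4048\ldots$ is the first positive zero of the Bessel function $J_0$, and $K_\ell\sim\ln\ell$ is given by an explicit recursion. First, we construct threshold strategies that attain this bound using relative ranks only. Next, we show that no strategy does better, even if it sees the numbers. This closes the gap in the exponent left by Ezra, Feldman and Nehama.

## 1. Introduction.

We study the following problem, introduced by Ezra, Feldman and Nehama [5].

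> An adversary writes $n$ nonnegative numbers on cards, and the cards are shuffled. You know $n$ and turn the cards over one at a time. You must accept or reject each card at once, and you may accept at most $k$ cards. At the end you keep the $\ell$ largest accepted cards and are paid their sum.

This is the *$\ell$-out-of-$k$ secretary problem*. Equivalently, one fills $\ell$ positions and may make $k-\ell$ replacements.

Let OPT be the sum of the $\ell$ largest numbers, and let ALG be the payment of a possibly randomized strategy. The *loss* of the strategy is the supremum of $\mathbb E[1-\mathrm{ALG}/\mathrm{OPT}]$ over all $n$ and all lists with $\mathrm{OPT}>0$. Let $\varepsilon(\ell,k)$ be the infimum of the loss over all strategies.

We also consider the classical objective of catching *all* of the $\ell$ best items using only relative ranks. Let $p(\ell,k)$ be the infimum, over rank-based strategies, of the failure probability for the worst $n$. Breaking ties at random gives $\varepsilon(\ell,k)\le p(\ell,k)$. We put
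$$k_*(\ell,L)=\min\{k:\varepsilon(\ell,k)\le e^{-L}\},\qquad k^*(\ell,L)=\min\{k:p(\ell,k)\le e^{-L}\},$$
so that $k_*\le k^*$.

The case $\ell=1$ goes back to Gilbert and Mosteller [7]. Its limiting value for every $k$ was found by Matsui and Ano [12] and by Chan, Chen and Jiang [4]. Corrections for finite $n$ appear in Grau Ribas and Sánchez Galán [8]. For $\ell\ge2$, Preater [13] established threshold policies for the two or three best items. Buchbinder, Jain and Singh [3] and Chan, Chen and Jiang [4] used linear programming to maximize the expected number of the $\ell$ best items that are caught, for fixed $\ell$ and $k$. For $k=\ell$, Kleinberg [10] proved $\varepsilon(\ell,\ell)\le5/\sqrt\ell$.

As $k$ grows, the best bounds known to us are those of [5]:
$$e^{-k}\le\varepsilon(\ell,k)\le \ell\exp\left(-\frac{k-8\ell}{2+2\ln\ell}\right)+e^{-k/6}.\tag{1}$$
The upper bound says nothing for $k\le8\ell$, and the lower bound does not depend on $\ell$. Agrawal, Shadravan and Stein [1] studied the same relaxation under the name of shortlists. For a class of objectives that includes ours, they showed that $(2\ell+3)\ln(2/\epsilon)$ choices give loss at most $\epsilon$.

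We answer four questions.

**(Q1)** *For fixed $\ell$, how fast does the loss decay in $k$?*

It is $\exp(-(1+o(1))k/K_\ell)$, with $K_\ell$ defined by the system (4) below. For $\ell=1,2,3,4$ the rates are approximately $0.368$, $0.298$, $0.265$ and $0.245$. The bounds (1) only place these rates between $1/6$ and $1$.

**(Q2)** *Is the factor $\ln\ell$ in (1) necessary?*

It is. If $k=c\ell$ for a constant $c>1$, the loss is $\exp(-(1+o(1))(k-\ell)/\ln\ell)$.

**(Q3)** *What does a small amount of overbooking achieve?*

If $\sqrt{\ell\ln\ell}\ll k-\ell\ll\ell/\ln\ell$, the loss is $\exp(-(1+o(1))(k-\ell)^2/(2z_0^2\ell))$.

**(Q4)** *Does it help to see the numbers, or to care only about their sum?*

Not to first order. Theorem 5.1 gives one formula for both $k_*$ and $k^*$. It contains the three answers above and the transitions between them.

## 2. Poisson Model.

We use the infinite secretary model of Gianini and Samuels [6] in planar form. Let $\mathbb P$ be the law of a Poisson process of unit intensity on $(0,1]\times(0,\infty)$. A point $(t,x)$ has *arrival time* $t$ and *position* $x$, and smaller positions are better. Its *relative rank* is one plus the number of better points that arrived earlier. Let $x_1(t)<x_2(t)<\cdots$ be the positions of the points that have arrived by time $t$. We use three standard facts.

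**(P1)** The $x_j(t)$ form a Poisson process of rate $t$. The corresponding arrival times are independent, uniform on $(0,t]$, and independent of the positions.

**(P2)** For $j=1,2,\ldots$, the arrival times of the points of relative rank $j$ form independent Poisson processes of intensity $dt/t$. This is Ignatov's theorem [14, Section 4.6], applied to the arrival times listed in order of position.

**(P3)** The point that is $j$-th best at time $t$ is among the $\ell$ best overall with probability
$$w_j(t)=\Pr[\mathrm{Bin}(\ell,t)\ge j].$$
This event is determined by the relative ranks of later points, so it is independent of the relative ranks up to time $t$.

Suppose that a rank-based strategy would reject the set $\mathcal R(t)\subseteq\{1,\ldots,\ell\}$ of relative ranks at time $t$. By (P2) and (P3), the expected number of the $\ell$ best points that it rejects after time $t_0$ is
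$$\int_{t_0}^1\mathbb E\Big[\sum_{j\in\mathcal R(t)}w_j(t)\Big]\frac{dt}t.\tag{2}$$
We also use Bernstein's inequality [2, Chapter 2]. If $S$ is binomial or Poisson with variance $v$, then
$$\Pr\big[S\ge\mathbb ES+\sqrt{2vb}+b\big]\le e^{-b}\qquad(b>0).\tag{3}$$

The following lemma lets a strategy simulate a finer problem with its own randomness. Reductions of this type appear in [4, 12].

**Lemma 2.1.** *Suppose that a rank-based strategy in the Poisson model accepts at most $k$ points and misses one of the $\ell$ best with probability at most $q$. Then $p(\ell,k)\le q$.*

*Proof.* Given $n$ items, draw $n$ independent uniform times, sort them, and assign them to the items in order of appearance. Add dummy items of absolute ranks $n+1,n+2,\ldots$ with independent uniform times. Listed by absolute rank, all the times are independent and uniform. Every relative rank can be computed on arrival. Run the given strategy and accept the real items that it accepts. ∎

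## 3. Threshold Strategies.

We begin with the system
$$\theta_\ell=1,\qquad \frac{me^{\theta_m}+1}{\theta_m}=\frac{(m+1)e^{\theta_{m+1}}}{\theta_{m+1}}\quad(m=\ell-1,\ldots,1,0).\tag{4}$$
Write $H_\ell=1+\frac12+\cdots+\frac1\ell$.

**Lemma 3.1.** *System (4) has a unique solution with $0<\theta_0<\cdots<\theta_\ell=1$. The constant $K_\ell=1/\theta_0$ satisfies*
$$0\le K_\ell-(H_\ell+e-1)\le e\ln\Big(1+\frac{H_\ell-1}e\Big).$$
*In particular, $K_\ell\sim\ln\ell$.*

The proof is in the appendix. Table 1 lists the first values.

| $\ell$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $K_\ell$ | $e\approx2.718$ | $3.361$ | $3.774$ | $4.078$ |

*Table 1. The constants $K_\ell$, rounded.*

For $1\le m\le\ell$ put $c_m=e^{\theta_m}/\theta_m$. Then
$$c_1=K_\ell,\qquad (m+1)c_{m+1}=mc_m+1/\theta_m\quad(1\le m<\ell),\tag{5}$$
so $mc_m$ increases with $m$. Consider the following strategy.

> With $r\ge1$ choices left, accept a point of relative rank $j\le\ell$ if and only if its arrival time is at least $\exp(-r/(jc_j))$.

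For example, when $\ell=2$ the two thresholds are about $e^{-r/3.361}$ and $e^{-r/5.437}$.

**Theorem 3.2.** *For all $\ell$ and $k$,*
$$p(\ell,k)\le\Big(\ell+\frac{2^\ell k}{K_\ell}\Big)e^{-k/K_\ell}.$$

*Proof.* Write $t=e^{-s}$, and define
$$b_m(r,s)=\theta_mr-m(e^{\theta_m}-1)s\quad(0\le m\le\ell),\qquad b=\max_mb_m,\qquad f=e^{-b}.$$
By (4), both $b_{m-1}$ and $b_m$ equal $ms$ at $r=mc_ms$. The slopes $\theta_m$ increase with $m$. Hence $b=b_m$ in the states where the strategy accepts exactly the ranks $1,\ldots,m$. If $m<\ell$, then $b\le(m+1)s$ in these states.

Consider such a state, and let $s$ decrease at unit speed. Between acceptances, $f$ decreases at rate $m(e^{\theta_m}-1)f$. Acceptances occur at rate $m$. Each one multiplies $f$ by at most $e^{\theta_m}$, because $b(r-1,s)\ge b_m(r,s)-\theta_m$. Thus $f$ is a supermartingale along the run. Nothing is accepted before $t_0=e^{-k/K_\ell}$, and $f=e^{-k/K_\ell}$ at that time. Therefore $\mathbb Ef\le e^{-k/K_\ell}$ at all later times.

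A rejected rank $j\le\ell$ satisfies $j\ge m+1$, so
$$w_j(t)\le\binom\ell je^{-js}\le\binom\ell jf.$$
The integral (2) is therefore at most $2^\ell(k/K_\ell)e^{-k/K_\ell}$. One of the $\ell$ best points arrives before $t_0$ with probability at most $\ell t_0$. Lemma 2.1 completes the proof. ∎

For large $\ell$ we need a second potential. Put $\gamma(t)=\sqrt{2(1-t)/t}$.

**Lemma 3.3.** *There is a continuous decreasing function $\varphi$ on $[0,1]$, positive and continuously differentiable on $(0,1)$, such that*
$$-\varphi'=\gamma+\frac1\varphi,\qquad\varphi(1)=0,\qquad\varphi(0)=\sqrt2\,z_0.\tag{6}$$

This is also proved in the appendix.

**Theorem 3.4.** *If $\ell\to\infty$ and $L/\ln\ell\to\infty$, then*
$$k^*(\ell,L)\le\ell+(1+o(1))\big(z_0\sqrt{2\ell L}+L\ln\ell\big).$$

*Proof.* Put $L'=L+3\ln\ell=(1+o(1))L$. Passing to a subsequence, we may assume that $L/\ell$ is bounded away from zero or tends to zero. In the first case let $t_0=1$. In the second case fix $t_0\in(0,1)$. We use $k_1$ choices up to time $t_0$ and $k_2$ further choices afterwards.

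**(i) Up to time $t_0$.** As in [5], each relative rank gets a fixed starting time. Let
$$y_j=\frac{L'}j+\sqrt{\frac{2L'}j},\qquad\tau_j=\frac j\ell\,e^{-y_j}\qquad(1\le j\le\ell).$$
Accept the points of relative rank $j$ that arrive in $[\tau_j,t_0]$, as long as choices remain. The number of eligible points is Poisson with mean $\mu=\sum_j\max\{\ln(t_0/\tau_j),0\}$. We take $k_1=\lceil\mu+\sqrt{2\mu L'}+L'\rceil$. By (3), these choices fail to suffice with probability at most $e^{-L'}$.

If one of the $\ell$ best points has relative rank $j$ and arrives before $\tau_j$, then at least $j$ of the $\ell$ best arrive before $\tau_j$. By Chernoff's bound and the inequality $y-1+e^{-y}\ge y^2/(2+y)$, this has probability at most
$$\exp\big(-j(y_j-1+e^{-y_j})\big)\le e^{-L'}.$$
So this phase fails with probability at most $(\ell+1)e^{-L'}$.

We now bound $\mu$ using $\sum_{j\le x}\ln(x/j)\le x$. In the first case, $\mu\le\ell+L'H_\ell+2\sqrt{2\ell L'}$. Since $\sqrt{\ell L}=O(L)$, this gives $k_1\le\ell+(1+o(1))L\ln\ell$, and the theorem follows.

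In the second case, $\tau_j>t_0$ for all $j>2\ell t_0$ once $\ell$ is large. Hence $\mu\le\ell t_0+L'H_\ell+4\sqrt{t_0\ell L'}$, and
$$k_1\le\ell t_0+6\sqrt{t_0\ell L}+(1+o(1))L\ln\ell.\tag{7}$$

**(ii) After time $t_0$.** Fix $\eta>0$ and put $\psi=(1+\eta)\varphi+\eta$. Then $\psi\ge\eta$, and (6) gives
$$-\psi'\ge\gamma+\frac1\psi+\frac\eta{\psi(0)}.\tag{8}$$
Let $k_2=\lceil\ell(1-t_0)+\psi(t_0)\sqrt{\ell L'}\rceil$. With $r$ choices left at time $t$, define
$$y=r-\ell(1-t),\qquad b=\frac{\max\{y,0\}^2}{\ell\psi(t)^2},\qquad B=\min\{b,L'\},\qquad f=e^{-B}.$$
Accept a point of relative rank $j\le\ell$ if and only if
$$y>0\quad\text{and}\quad j\le\ell t+\sqrt{2B\ell t(1-t)}+B.$$
The condition $y>0$ ensures that a choice is available. Every rejected rank has $w_j(t)\le f$. This follows from (3) when $y>0$, and from $f=1$ otherwise.

Initially $f=e^{-L'}$, and $f$ does not increase between acceptances. Suppose that $0<b<L'$. Then
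$$\theta:=\frac{\partial b}{\partial r}=\frac{2\sqrt{b/\ell}}\psi=o(1),\qquad\frac{\partial b}{\partial t}=\theta\big(\ell-\psi'\sqrt{b\ell}\big).$$
Since $b$ is convex in $r$, an acceptance multiplies $f$ by at most $e^\theta$. Acceptances occur at rate at most $\ell+\gamma\sqrt{b\ell}+b/t_0$, and
$$\Big(\ell+\gamma\sqrt{b\ell}+\frac b{t_0}\Big)(e^\theta-1)\le\theta\Big(\ell+\Big(\gamma+\frac1\psi\Big)\sqrt{b\ell}+O(b)\Big).$$
The implied constant depends only on $t_0$ and $\eta$. Also $b=o(\sqrt{b\ell})$ uniformly, because $b<L'=o(\ell)$. By (8), the right side is at most $\partial b/\partial t$ for large $\ell$. So $f$ has nonpositive drift in these states.

Suppose instead that $b\ge L'$. An acceptance lowers $\sqrt b$ by at most $1/(\eta\sqrt\ell)$. It therefore leaves $b\ge L'-1$ and raises $f$ by at most $2e^{-L'}$.

There are at most $k_2$ acceptances, so $\mathbb Ef\le(1+2k_2)e^{-L'}$ throughout. By (2), this phase fails with probability $O(\ell^2e^{-L'})$.

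The total failure probability is at most $e^{-L}$ for large $\ell$. By (7),
$$k_1+k_2\le\ell+\big(\psi(0)+6\sqrt{t_0}+o(1)\big)\sqrt{\ell L}+(1+o(1))L\ln\ell.$$
Since $t_0$ and $\eta$ can be arbitrarily small, Lemma 2.1 gives the result. ∎

## 4. Lower Bounds.

In this section the strategy sees the numbers. We show that a strategy with small loss must accept every item that could plausibly be among the $\ell$ best on some other list. We then count such items along an unlikely run. Comparing with alternative instances by a change of measure is familiar from Lai and Robbins [11].

Throughout, $L/\ln(2\ell)\to\infty$, so that $\ell=e^{o(L)}$. Let $k=k_*(\ell,L)$, and let $A$ be a strategy with $k$ choices and loss at most $2e^{-L}$. Fix $\eta\in(0,1)$ and $t_0\in(0,1]$, and put
$$L_1=(1-\eta)L,\qquad\xi=\eta/12,\qquad\delta=e^{-\xi L},\qquad\rho=e^{-4\xi L}.$$
Define a grid of times and a grid of positions by
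$$\mathcal T=\{t_0(1+\delta)^{-i}:i\ge0\}\cap[e^{-2L},1],\qquad\mathcal D=\{\rho(1+\rho)^i:0\le i<M\}.$$
Here $M$ is the least integer for which $d_{\max}=\max\mathcal D$ is at least $\ell e^{2L}/\rho$. Then
$$|\mathcal T|=e^{\xi L+o(L)},\qquad M=e^{4\xi L+o(L)}.\tag{9}$$
A point at position $x$ has *value* $|\{d\in\mathcal D:d\ge x\}|$. Points beyond $d_{\max}$ are not shown to the strategy.

For a positive step function $\lambda$ on $(0,\infty)$, let $\mathbb P_\lambda$ be the Poisson law with intensity $\lambda(x)\,dt\,dx$. Given an online rule, let $F(t,d,j)$ be the event that the box $(0,t]\times(0,d]$ contains exactly $j$ points and the rule rejects at least one of them.

**Lemma 4.1.** *Let $\Lambda$ be a finite set of positive step functions. There is an online rule that sees only times and values, accepts at most $k$ points, and satisfies*
$$\mathbb P_\lambda[F(t,d,j)]\le\frac{3\ell^2Me^{-L}}{w_j(t)}\tag{10}$$
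*for all $\lambda\in\Lambda$, $t\in(0,1]$, $d\in\mathcal D$ and $1\le j\le\ell$.*

*Proof.* For $\lambda\in\Lambda$, $d\in\mathcal D$ and $1\le m\le\ell$, define a random instance $I(\lambda,d,m)$. It has $m$ *top* points, with independent positions of density proportional to $\lambda$ on $(0,d]$. Its other points form an independent Poisson process of intensity $\lambda$ on $(d,d_{\max}]$. All arrival times are independent and uniform.

Divide $(0,1]$ into $n$ equal slots. Feed $A$ the value of the first point in each slot, and a zero for each empty slot. Accept the points that $A$ accepts. This can be done online. Given that no slot contains two points, $A$ sees a uniformly random order of the instance padded with zeros. There are finitely many random instances, each almost surely finite. So we can choose $n$ such that, in each of them, two points share a slot with probability at most $e^{-L}$. The resulting rule has expected relative loss at most $3e^{-L}$ on each $I(\lambda,d,m)$.

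Values are integers. There are at most $\ell$ top points, and each has a positive value larger than that of every other point. Hence rejecting a top point costs at least $1$, while $\mathrm{OPT}\le\ell M$.

Condition on exactly $j$ top points arriving by time $t$. The observations up to time $t$ then have the same law as under $\mathbb P_\lambda$ conditioned on the box containing $j$ points. Consequently
$$\binom mjt^j(1-t)^{m-j}\;\mathbb P_\lambda[F(t,d,j)]\le3\ell Me^{-L}\qquad(j\le m\le\ell).$$
Splitting according to the trial at which the $j$-th success occurs gives
$$w_j(t)\le\sum_{m=j}^\ell\binom mjt^j(1-t)^{m-j}.$$
Summing the previous inequality over $m$ proves (10). ∎

Call a time $t$ *separated* if, for every $j\le\ell$, some $d\in\mathcal D$ satisfies $x_j(t)\le d<x_{j+1}(t)$. Call a configuration *regular* if every $t\in\mathcal T$ is separated and no cell $(t/(1+\delta),t]$ with $t\in\mathcal T$ contains two arrivals of relative rank at most $\ell$.

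**Lemma 4.2.**

*(a) Suppose that the configuration is regular, and that a point of relative rank $j\le\ell$ in the cell ending at $t\in\mathcal T$ is rejected. Then $F(t,d,j)$ occurs for some $d\in\mathcal D$.*

*(b) Each $t\in\mathcal T$ fails to be separated with $\mathbb P$-probability at most $3\ell^2\rho$.*

*(c) Suppose that the arrivals of relative rank at most $\ell$ form a Poisson process of intensity at most $e\ell\,dt/t$. Then the probability that some cell contains two of them tends to zero.*

*Proof.* (a) The first better point to arrive later would have relative rank at most $j$, so it does not lie in the same cell. Thus the rejected point is still $j$-th best at time $t$. Choose $d\in\mathcal D$ with $x_j(t)\le d<x_{j+1}(t)$.

(b) Time $t$ is separated if $x_1(t)\ge\rho$, $x_\ell(t)\le d_{\max}$, and $x_{j+1}(t)>(1+\rho)x_j(t)$ for all $j\le\ell$. The first two conditions each fail with probability at most $\rho$, the second by Markov's inequality. The ratio $x_j(t)/x_{j+1}(t)$ has the $\mathrm{Beta}(j,1)$ law, so the $j$-th ratio condition fails with probability at most $j\rho$.

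(c) The probability is at most $|\mathcal T|(e\ell\delta)^2$, which tends to zero by (9). ∎

**Theorem 4.3.** *For fixed $\ell$ and $L\to\infty$, we have $k_*(\ell,L)\ge(1-o(1))K_\ell L$.*

*Proof.* Take $t_0=1$ and $\Lambda=\{1\}$, and use the rule of Lemma 4.1.

**(i) A tilted law.** For $1\le m\le\ell$ put $u_m=e^{\theta_m}$ and $I_m=\theta_mu_m-u_m+1$. Then $0<I_m<1$ for $m<\ell$, and $I_\ell=1$. Define $L_1=s_1>\cdots>s_\ell>s_{\ell+1}=0$ by
$$ms_m-mI_m(s_m-s_{m+1})=(m+1)s_{m+1}.\tag{11}$$
*Stage $m$* consists of the times $t=e^{-s}$ with $s_{m+1}\le s<s_m$. A *candidate* is a point that arrives in some stage $m$ with relative rank at most $m$. Let $N_m$ be the number of candidates in stage $m$. Define $\mathbb Q$ by the density
$$Z=\prod_{m=1}^\ell u_m^{N_m}\exp\big(-m(u_m-1)(s_m-s_{m+1})\big)$$
with respect to $\mathbb P$. Let $Z_t$ be the corresponding product up to time $t$. Under $\mathbb Q$, the processes in (P2) are still independent and Poisson, but the ranks $1,\ldots,m$ have intensity $u_m\,dt/t$ during stage $m$.

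Equation (11) can be rewritten as $m\theta_mu_m(s_m-s_{m+1})=mu_ms_m-(mu_m+1)s_{m+1}$. Together with (4), this gives
$$\mathbb E_{\mathbb Q}N_m=mu_m(s_m-s_{m+1})=mc_ms_m-(m+1)c_{m+1}s_{m+1},$$
where the last term is zero for $m=\ell$. The sum telescopes. Hence the number of candidates is Poisson with mean $K_\ell L_1$.

In stage $m$, (11) gives $\mathbb E_{\mathbb Q}\ln Z_t=L_1-ms_m+mI_m(s_m-s)\le L_1-ms$. Under $\mathbb Q$, the process $\ln Z_t$ has independent increments and total variance $O(L)$. By Kolmogorov's inequality, with $\mathbb Q$-probability tending to one,
$$Z_t\le t^m\exp(L_1+L^{2/3})\quad\text{for every $m$ and every $t$ in stage $m$.}\tag{12}$$

**(ii) The effect of the future tilt.** Fix $t$. The ratio $Z/Z_t$ depends on the past only through $x_1(t),\ldots,x_\ell(t)$. Averaging over the later points under $\mathbb P$ gives a function $h(x_1(t),\ldots,x_\ell(t))$ with mean one.

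Increasing these positions can only lower the relative ranks of later points, and every $u_m$ exceeds one. So $h$ is nondecreasing in each argument. For every $x>0$ we get
$$1\ge\mathbb P[x_1(t)\ge x]\,h(x,\ldots,x)=e^{-tx}h(x,\ldots,x),$$
and therefore $h\le e^{tx_\ell(t)}$.

Put $y=2\xi L$. If an event $E$ is determined by the points up to time $t$ and the randomization of the rule, then
$$\mathbb Q[E,\ tx_\ell(t)\le y]\le e^y\,\mathbb E_{\mathbb P}[Z_t\mathbf 1_E].\tag{13}$$

Next we bound $tx_\ell(t)$ under $\mathbb Q$. Follow the current rank $R$ of the point that is $\ell$-th best at time $t$. In logarithmic time, $R$ increases by one at rate at most $R+(e-1)\ell\le R+2\ell$. So $R$ is dominated by a Yule process started from $3\ell$ individuals. At time $1$ it is thus dominated by a sum of $3\ell$ independent geometric variables with mean $1/t$.

The density $Z$ depends only on the arrival times listed in order of position. Hence, under $\mathbb Q$, the positions still form a unit Poisson process independent of those times. Since $x_\ell(t)$ is the position of index $R(1)$, it follows that $tx_\ell(t)$ is dominated by a $\mathrm{Gamma}(3\ell)$ variable. By (9),
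$$\mathbb Q[tx_\ell(t)>y\text{ for some }t\in\mathcal T]\le|\mathcal T|e^{-y+o(L)}\to0.\tag{14}$$

**(iii) Regularity.** By (P1), $Z_t$ is independent under $\mathbb P$ of the positions $x_j(t)$, and it has mean one. So (13) and Lemma 4.2(b) give
$$\sum_{t\in\mathcal T}\mathbb Q[t\text{ is not separated},\ tx_\ell(t)\le y]\le3\ell^2\rho\,e^y|\mathcal T|=e^{-\xi L+o(L)}.$$
By (14) and Lemma 4.2(c), the configuration is regular with $\mathbb Q$-probability tending to one.

**(iv) All candidates are accepted.** Suppose that the configuration is regular and a candidate is rejected. The stage number does not decrease with time. So Lemma 4.2(a) gives an event $F(t,d,j)$ with $t\in\mathcal T$ in some stage $m\ge j$. For this triple, $w_j(t)\ge t^j\ge t^m$.

By (10) and (13), the $\mathbb Q$-probability that this event occurs together with (12) and $tx_\ell(t)\le y$ is at most
$$3\ell^2M\exp(y+L_1+L^{2/3}-L).$$
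There are at most $\ell M|\mathcal T|$ triples. By (9), the sum over all of them is at most $e^{(11\xi-\eta)L+o(L)}$, which tends to zero.

Thus, with $\mathbb Q$-probability tending to one, the rule accepts all of the $(1+o(1))K_\ell L_1$ candidates. It never accepts more than $k$ points, and $\eta$ is arbitrary. ∎

**Theorem 4.4.** *If $\ell\to\infty$ and $L/\ln\ell\to\infty$, then*
$$k_*(\ell,L)\ge\ell+(1-o(1))\big(z_0\sqrt{2\ell L}+L\ln\ell\big).$$

*Proof.* As before, we take $t_0=1$ if $L/\ell$ is bounded away from zero, and we fix $t_0\in(0,1)$ if $L/\ell\to0$. The set $\Lambda$ consists of the constant function $1$ and, in the second case, the functions $\lambda_i$ defined in (ii).

**(i) Up to time $t_0$.** A binomial variable with integer mean has that mean as a median [9], so $w_j(j/\ell)\ge1/2$. Keeping each success independently with probability $u\le1$ shows that $w_j(ut)\ge u^jw_j(t)$. Hence
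$$w_j(t)\ge\tfrac12e^{-L_1}\qquad\text{for }t\ge\tau_j:=(j/\ell)e^{-L_1/j}.$$
Call a point a candidate if it has relative rank $j\le\ell t_0$ and arrives in $[\tau_j,t_0]$. For large $\ell$ we have $\tau_j>e^{-2L}$, so every candidate lies in a cell.

By Lemma 4.2 and (9), the configuration is regular with $\mathbb P$-probability tending to one. By Lemma 4.2(a) and (10), the probability that it is regular and some candidate is rejected is at most
$$\ell M|\mathcal T|\cdot6\ell^2Me^{L_1-L}=e^{(9\xi-\eta)L+o(L)}\to0.$$
The number of candidates is Poisson with mean
$$\sum_{j\le\ell t_0}\Big(\ln\frac{\ell t_0}j+\frac{L_1}j\Big)=\ell t_0+(1+o(1))L_1\ln\ell,$$
by Stirling's formula and $\ln\ell=o(L)$. So, with probability tending to one, the number of points accepted by time $t_0$ is at least
$$\ell t_0+(1-o(1))L_1\ln\ell-o(\sqrt{\ell L}).\tag{15}$$
In the first case $\sqrt{\ell L}=o(L\ln\ell)$, and the theorem follows. From now on assume that $L/\ell\to0$.

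**(ii) A tilt after time $t_0$.** Fix $t_1\in(t_0,1)$. For $t\ge t_0$ put
$$\beta(t)=\exp\Big(-\int_{t_0}^{\min\{t,t_1\}}\varphi(u)^{-2}\,du\Big).$$
Let $a=2\beta/\varphi$ on $(t_0,t_1]$, and let $a=0$ elsewhere. On $(t_0,t_1)$ we have $(\beta^2)'=-a^2/2$, and (6) gives $(\beta\varphi)'=-(\beta\gamma+a)$. Therefore
$$\frac12\int_0^ta^2=1-\beta(t)^2\quad(t\ge t_0),\qquad\int_{t_0}^1(\beta\gamma+a)\ge\varphi(t_0)-\varphi(t_1).\tag{16}$$
Put $\sigma=\sqrt{L_1/\ell}$, which tends to zero, and define
$$\bar a(t)=\int_0^t\frac{a(u)}u\,du,\qquad G(t)=t\big(1+\sigma\bar a(t)\big),\qquad g=G'=1+\sigma(\bar a+a).$$
Let $D=\ell(1+\sqrt\sigma)$. Let $\mathbb Q$ be the Poisson law with intensity $g(t)$ for $x\le D$ and intensity $1$ for $x>D$. It agrees with $\mathbb P$ up to time $t_0$, so (15) also holds under $\mathbb Q$.

Fix a partition $t_0=s_0<s_1<\cdots<s_N=1$. For $1\le i\le N$, let $\lambda_i$ equal $G(s_i)/s_i$ on $(0,D]$ and $1$ elsewhere. On the time interval $(0,s_i]$, the density of $\mathbb Q$ with respect to $\mathbb P_{\lambda_i}$ is
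$$Z_i=\prod_{(t,x):\ t\le s_i,\ x\le D}\frac{s_i\,g(t)}{G(s_i)}.$$
There is no exponential factor, because the two intensities have the same total mass on $(0,s_i]\times(0,D]$.

The average of $\bar a+a$ over $(0,s]$ is $\bar a(s)$. Differentiating in $s$ therefore verifies the identity
$$\int_0^s\big(\bar a(t)+a(t)-\bar a(s)\big)^2dt=\int_0^sa(t)^2dt.$$
A second-order expansion and (16) now give
$$\mathbb E_{\mathbb Q}\ln Z_i=D\int_0^{s_i}g(t)\ln\frac{s_ig(t)}{G(s_i)}\,dt=\big(1-\beta(s_i)^2\big)L_1+o(L).$$
The variance of $\ln Z_i$ is $O(D\sigma^2)=O(L)$. Hence, with $\mathbb Q$-probability tending to one,
$$\ln Z_i\le\big(1-\beta(s_i)^2\big)L_1+o(L)\qquad(1\le i\le N).\tag{17}$$

**(iii) Forced acceptances.** Let $n_i=\lfloor\ell s_i(1+\sigma\beta(s_i)\gamma(s_i))\rfloor$, which is at most $\ell$ for large $\ell$. For $s_i<1$, Stirling's formula gives
$$w_{n_i}(s_i)\ge\exp\big(-\beta(s_i)^2L_1-O(\ell\sigma^3+\ln\ell)\big)=\exp\big(-\beta(s_i)^2L_1-o(L)\big).\tag{18}$$
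For $s_i=1$ the left side equals $1$, so (18) holds in that case too.

Let $d_i$ be the largest element of $\mathcal D$ with $d_iG(s_i)\le n_i-\sqrt\ell\,L^{1/4}$. Since $\rho\ell\to0$, we have $d_iG(s_i)=n_i-o(\sigma\ell)$. In particular $d_i=\ell(1+O(\sigma))\le D$. By Chebyshev's inequality, the box $(0,s_i]\times(0,d_i]$ contains at most $n_i$ points with $\mathbb Q$-probability tending to one.

For $j\le n_i$, apply (10) to $\lambda_i$ and use (18). The $\mathbb Q$-probability that both $F(s_i,d_i,j)$ and (17) occur is at most $Me^{L_1-L+o(L)}$. This still tends to zero after summing over $i$ and $j$. Thus, with $\mathbb Q$-probability tending to one, the rule accepts every point in the disjoint boxes $(s_{i-1},s_i]\times(0,d_i]$.

The number of these points is Poisson with mean
$$\sum_{i=1}^Nd_iG(s_i)\Big(1-\frac{G(s_{i-1})}{G(s_i)}\Big)=\ell(1-t_0)+(S+o(1))\sigma\ell,$$
where
$$S=\sum_{i=1}^N\Big(\beta(s_i)\gamma(s_i)(s_i-s_{i-1})+s_{i-1}\big(\bar a(s_i)-\bar a(s_{i-1})\big)\Big).$$
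Its standard deviation is $O(\sqrt\ell)=o(\sigma\ell)$. Adding (15), we obtain
$$k\ge\ell+(S-o(1))\sqrt{\ell L_1}+(1-o(1))L_1\ln\ell.$$
As the mesh of the partition tends to zero, $S$ tends to $\int_{t_0}^1(\beta\gamma+a)$. By (16), this is at least $\varphi(t_0)-\varphi(t_1)$. Finally let $t_0\to0$, $t_1\to1$ and $\eta\to0$, and use (6). ∎

## 5. Optimal Number of Choices.

We now combine the upper and lower bounds. Put
$$\Phi(\ell,L)=z_0\sqrt{2\ell L}+K_\ell L.$$

**Theorem 5.1.** *For every $\eta>0$ there is a constant $C$ such that, for all $\ell\ge1$ and all $L\ge C\ln(2\ell)$,*
$$(1-\eta)\Phi(\ell,L)\le k_*(\ell,L)-\ell\le k^*(\ell,L)-\ell\le(1+\eta)\Phi(\ell,L).$$

*Proof.* Otherwise there is a sequence of counterexamples with $L/\ln(2\ell)\to\infty$. Along a subsequence, either $\ell$ is constant or $\ell\to\infty$. In the first case $\Phi\sim K_\ell L$, and Theorems 3.2 and 4.3 give a contradiction. In the second case $K_\ell\sim\ln\ell$ by Lemma 3.1, and Theorems 3.4 and 4.4 give a contradiction. ∎

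**Corollary 5.2.** *Suppose that $(k-\ell)/\sqrt{\ell\ln(2\ell)}\to\infty$, and let $L$ solve $\Phi(\ell,L)=k-\ell$. Then both $\varepsilon(\ell,k)$ and $p(\ell,k)$ equal $e^{-(1+o(1))L}$. Moreover,*
$$L\sim\begin{cases}k/K_\ell&\text{if $\ell$ is fixed},\\[2pt](k-\ell)/\ln\ell&\text{if $\ell\to\infty$ and $k-\ell\gg\ell/\ln\ell$},\\[2pt](k-\ell)^2/(2z_0^2\ell)&\text{if $\ell\to\infty$ and $k-\ell\ll\ell/\ln\ell$}.\end{cases}$$

*Proof.* For fixed $C$ we have $\Phi(\ell,C\ln(2\ell))=O(\sqrt{\ell\ln(2\ell)})$, so $L/\ln(2\ell)\to\infty$. Also $\Phi(\ell,uL)\ge\sqrt u\,\Phi(\ell,L)$ for $u\ge1$. Fix $u>1$ and apply Theorem 5.1 at $L/u$ and at $uL$. Eventually
$$k^*(\ell,L/u)\le k<k_*(\ell,uL),$$
and hence $e^{-uL}<\varepsilon(\ell,k)\le p(\ell,k)\le e^{-L/u}$. The three formulas follow by comparing the two terms of $\Phi$. ∎

## 6. Discussion.

We found the exponent of the optimal loss in the $\ell$-out-of-$k$ secretary problem whenever $k-\ell\gg\sqrt{\ell\ln(2\ell)}$. The same exponent governs the probability of missing one of the $\ell$ best items, and rank-based strategies attain it.

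Two finer questions remain. We have not determined the subexponential factors. Also, when $\ell\to\infty$ and $0\le k-\ell=O(\sqrt{\ell\ln\ell})$, Theorem 5.1 and Kleinberg's bound show only that the loss lies between two negative powers of $\ell$.

## APPENDIX. Proofs of Lemmas 3.1 and 3.3.

*Proof of Lemma 3.1.* The function $\theta\mapsto(me^\theta+1)/\theta$ is strictly decreasing on $(0,1]$ and tends to infinity at zero. At $\theta=\theta_{m+1}$ it is smaller than the right side of (4). So each equation has a unique solution $\theta_m\in(0,\theta_{m+1})$.

By (5), for $1\le m<\ell$,
$$c_m-c_{m+1}=\frac{e^{\theta_m}-1}{(m+1)\theta_m}\in\Big[\frac1{m+1},\frac{1+\theta_m}{m+1}\Big].$$
Since $c_\ell=e$, we get $c_m\ge e+H_\ell-H_m$. Taking $m=1$ gives the lower bound for $K_\ell=c_1$. It also follows that $\theta_m=e^{\theta_m}/c_m\le e/(e+H_\ell-H_m)$. Hence
$$\sum_{m=1}^{\ell-1}\frac{\theta_m}{m+1}\le\int_0^{H_\ell-1}\frac{e\,dx}{e+x}=e\ln\Big(1+\frac{H_\ell-1}e\Big),$$
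which gives the upper bound. ∎

*Proof of Lemma 3.3.* The Bessel functions $J_0$ and $J_1$ are positive on $(0,z_0)$, and $J_1(z_0)>0$. Let $\omega(z)$ be the argument of $J_0(z)+iJ_1(z)$, so that $\omega(0)=0$ and $\omega(z_0)=\pi/2$. The identities $J_0'=-J_1$ and $J_1'=J_0-J_1/z$ give
$$\omega'=\frac Wz,\qquad\text{where }W=z-\sin\omega\cos\omega.$$
On $(0,z_0)$ we have $\omega'<1$, so $W\ge z-\omega>0$. Thus $\omega$ is strictly increasing and can be used as the variable. Then
$$\frac{dW}{d\omega}=\frac zW-\cos2\omega=2\sin^2\omega+\frac{\sin\omega\cos\omega}W.$$
Put $t=\cos^2\omega$ and $\varphi(t)=\sqrt2\,W$. Since $dt/d\omega=-2\sin\omega\cos\omega$,
$$-\varphi'=\sqrt2\tan\omega+\frac1{\sqrt2\,W}=\gamma+\frac1\varphi.$$
The endpoints $z=0$ and $z=z_0$ give $\varphi(1)=0$ and $\varphi(0)=\sqrt2\,z_0$. ∎
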